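\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\hT}{{\widehat T}}
\newcommand{\seq}{\subseteq}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title[A short route to $3n-4$]%
  {A short route to $3n-4$ \\ in groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\baselineskip = 16pt

\begin{abstract}
Let $A$ be a set of residues modulo a prime $p$ with $|2A|\le2.9|A|-3$ and
$|A|<p/160$. We give a short proof that an arithmetic progression of size at
most $|2A|-|A|+1$ covers $A$, while a progression of size at least $2|A|-1$,
with the same difference, lies in $2A$. This contains the theorem of Lev and
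Serra. One further computation reaches the best possible doubling bound
$|2A|\le3|A|-4$ for $|A|<p/320$.
\end{abstract}

\maketitle

\section{Introduction}

By Freiman's $(3n-4)$-theorem, a finite set $A$ of integers whose sumset
$2A:=A+A$ has at most $3|A|-4$ elements can be covered by an arithmetic
progression of size $|2A|-|A|+1$. The same is conjectured in the group
$\Z_p:=\Z/p\Z$ of prime order $p$, as long as $2A$ is not too close to the
whole group; see~\cite[Conjecture~19.2]{b:G13}.

The first result in this direction is due to Freiman~\cite{b:F61}, who
treated the sets with $|2A|<2.4|A|-3$ and $|A|<p/35$;
R{\o}dseth~\cite{b:R06} later replaced $35$ with $10.7$. The coefficient
$2.4$ was raised to $2.48$ for $|A|<10^{-10}p$ by Candela, Serra, and
Spiegel~\cite{b:CSS20}, and to $2.59$ for $100<|A|<0.0045p$ by Lev and
Shkredov~\cite{b:LS20}. Lev and Serra~\cite{b:LS23} then settled the range
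\begin{equation}\label{e:LS}
  |2A|<2.7652|A|-3,\qquad 20\le|A|<1.25\cdot10^{-6}p
\end{equation}
(with $10$ in place of $20$ in the journal version). The bound $3|A|-4$
itself was reached by Green and Ruzsa~\cite{b:GR06}, for $|A|<10^{-215}p$.
For much denser sets with doubling coefficient close to $2$, which we do not
consider, see~\cite{b:SZ09,b:CGG21,b:G25}.

Our purpose is to give a simple proof of the Lev--Serra theorem. The proof
works under assumptions weaker than~\eqref{e:LS}.

\begin{theorem}\label{t:main}
Let $p$ be a prime, and let $A\seq\Z_p$ be a set with $|2A|\le2.9|A|-3$ and
$|A|<p/160$. Then there are arithmetic progressions $P$ and $Q$ with a common
difference such that
\begin{equation}\label{e:PQ}
  A\seq P,\quad |P|\le|2A|-|A|+1,\qquad Q\seq2A,\quad |Q|\ge2|A|-1.
\end{equation}
\end{theorem}

A slightly longer computation closes the remaining gap in the doubling bound,
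and replaces the density $10^{-215}$ of Green and Ruzsa with $1/320$.

\begin{theorem}\label{t:full}
The conclusion of Theorem~\ref{t:main} also holds if $|2A|\le3|A|-4$ and
$|A|<p/320$.
\end{theorem}

The proofs in~\cite{b:F61,b:CSS20,b:LS20,b:LS23} use a large Fourier
coefficient of $A$ to place most of $A$ in one half of the group, determine
the structure of this part, and then locate the remaining elements.
In~\cite{b:LS23} the second step rests on Lev's classification~\cite{b:L23}
of the sets with doubling coefficient below $9/4$ in cyclic groups, on
Freiman's dimension lemma, and on a structure theorem for two-dimensional
sets. We replace all three steps with one inequality, Lemma~\ref{l:key},
proved by double counting: unless \emph{all} of $A$ lies in a progression
covering half of the group, we have $|\hA|+|\widehat{2A}|\le|2A|-|A|$ at
every nonprincipal character. Besides this, Theorem~\ref{t:main} needs only
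Parseval's identity, the Cauchy--Davenport theorem, and the
$(3n-4)$-theorem for the integers, all of which are also used
in~\cite{b:LS23}.

Two ideas are borrowed. Green and Ruzsa~\cite[Section~3]{b:GR06} observed
that a nearly maximal Fourier coefficient of $A-A$, unlike one of $A$,
confines the whole of $A$ to a short progression. Lemma~\ref{l:key}, which we
have not found in the literature, is a criterion of this kind that applies to
much smaller coefficients. The estimate against which we play it,
Lemma~\ref{l:KK} with its consequence~\eqref{e:energy}, is that of Lev and
Shkredov~\cite{b:LS20}; it builds on an observation of Katz and
Koester~\cite{b:KK10}, and a refined form appears in~\cite{b:LS23}.

Section~\ref{s:prep} contains the two lemmas, and Theorem~\ref{t:main} is
proved in Section~\ref{s:proof}. Section~\ref{s:full}, which is not needed
for the Lev--Serra theorem, gives the proof of Theorem~\ref{t:full}.

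\section{Preparations}\label{s:prep}

Throughout, $p$ is a prime. For a set $T\seq\Z_p$, an element $d\in\Z_p$, and
a character $\chi$ of $\Z_p$, put
  $$ T_d:=T\cap(T+d),\qquad \hT(\chi):=\sum_{t\in T}\chi(t). $$
Since $|T_d|$ counts the pairs $(t,t')\in T^2$ with $t-t'=d$, the function
$d\mapsto|T_d|$ has sum $|T|^2$ and Fourier transform $|\hT|^2$. By
Parseval's identity, $\sum_\chi|\hT(\chi)|^2=p|T|$.

We use the $(3n-4)$-theorem in the following form.

\begin{theorem}[Freiman; see~{\cite[Theorem~7.1]{b:G13}}]\label{t:integers}
For every finite set $A\seq\Z$ with $|2A|\le3|A|-4$, there are arithmetic
progressions $P,Q\seq\Z$ with a common difference satisfying~\eqref{e:PQ}.
\end{theorem}

Call a subset of $\Z_p$ \emph{narrow} if it lies in an arithmetic progression
of size at most $(p+1)/2$. The passage from narrow sets to the integers is
standard.

\begin{corollary}\label{c:narrow}
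The conclusion of Theorem~\ref{t:main} holds for every narrow set $A\seq\Z_p$
with $|2A|\le3|A|-4$.
\end{corollary}

\begin{proof}
Write $A=\{a+jd\colon j\in J\}$, where $d\ne0$ and $J$ is a set of integers
in $[0,(p-1)/2]$. As $2J\seq[0,p-1]$, the map $j\mapsto2a+jd$ is a bijection
from $2J$ onto $2A$. Hence Theorem~\ref{t:integers} applies to $J$. The
images of the two resulting progressions under $j\mapsto a+jd$ and
$j\mapsto2a+jd$, respectively, are as required.
\end{proof}

Here is the main ingredient of both proofs.

\begin{lemma}\label{l:key}
Let $A,B\seq\Z_p$ and $S:=A+B$. If $A$ is not narrow, then for every
nonprincipal character $\chi$ we have
  $$ |\hB(\chi)|+|\hS(\chi)|\le|S|-|B|. $$
\end{lemma}

\begin{proof}
The character $\chi$ maps $\Z_p$ isomorphically onto the $p$th roots of
unity. The roots in an open half-circle are consecutive, and there are at
most $(p+1)/2$ of them. Therefore $\chi(A)$ lies in no open half-circle, and
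so its convex hull contains $0$. That is, there are weights $w_a\ge0$ with
\begin{equation}\label{e:weights}
  \sum_{a\in A}w_a=1,\qquad \sum_{a\in A}w_a\chi(a)=0.
\end{equation}
Choose complex numbers $u,v$ of modulus $1$ with $u\hB(\chi)=|\hB(\chi)|$ and
$v\hS(\chi)=|\hS(\chi)|$, and define nonnegative functions on $\Z_p$ by
  $$ f(z):=1+\Re(u\chi(z)),\qquad g(z):=1-\Re(v\chi(z)). $$
By~\eqref{e:weights} and its complex conjugate, for every $z\in\Z_p$ we have
  $$ \sum_{a\in A}w_a\,g(z+a)=\sum_{a\in A}w_a\,f(z-a)=1. $$
Since $B+a\seq S$ for each $a\in A$, it follows that
\begin{align*}
  |B|+|\hB(\chi)| = \sum_{b\in B}f(b)
    &= \sum_{a\in A}w_a\sum_{b\in B}f(b)\,g(b+a) \\
    &\le \sum_{a\in A}w_a\sum_{s\in S}f(s-a)\,g(s)
     = \sum_{s\in S}g(s) = |S|-|\hS(\chi)|. \qedhere
\end{align*}
\end{proof}

\begin{lemma}[cf.~\cite{b:KK10,b:LS20}]\label{l:KK}
Let $A\seq\Z_p$ with $|A|\le p/2$, and let $S$ be either $A+A$ or $A-A$. Then
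$|S_d|-|A_d|\ge|A|-1$ for every $d\in A-A$.
\end{lemma}

\begin{proof}
The set $A_d$ is nonempty, and $A_d\pm A$, with the sign as in the definition
of $S$, lies in both $S$ and $S+d$. The Cauchy--Davenport theorem now gives
  $$ |S_d|\ge|A_d\pm A|\ge\min\{p,\,|A_d|+|A|-1\}=|A_d|+|A|-1, $$
as claimed.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The assumption on $|2A|$ implies $|2A|\le3|A|-4$, so by
Corollary~\ref{c:narrow} it is enough to show that $A$ is narrow. Suppose it
is not. Put $S:=2A$, $n:=|A|$, and $m:=|S|$, and for a character $\chi$
abbreviate $x:=|\hA(\chi)|$ and $y:=|\hS(\chi)|$. By Lemma~\ref{l:KK} and
Parseval's identity,
\begin{equation}\label{e:energy}
  (n-1)n^2 \le \sum_{d\in\Z_p}|A_d|\big(|S_d|-|A_d|\big)
            = \frac1p\sum_\chi x^2(y^2-x^2).
\end{equation}

All nonnegative reals $x,y$ satisfy
\begin{equation}\label{e:cubic}
  11x^2(y-x)\le(x+y)y^2.
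\end{equation}
This is clear for $y\le x$. For $y>x$ it follows from the identity
  $$ (x+y)y^2-(5\tau+3)x^2(y-x)=(y-\tau x)^2\big(y+(2\tau+1)x\big), $$
where $\tau:=(1+\sqrt5)/2$, so that $\tau^2=\tau+1$ and $5\tau+3>11$.

If $\chi$ is nonprincipal, then $x+y\le m-n$ by Lemma~\ref{l:key} with $B=A$.
Multiplying~\eqref{e:cubic} by $x+y$, we get
  $$ x^2(y^2-x^2)\le\frac1{11}\,(m-n)^2y^2. $$
The principal character has $x=n$ and $y=m$, and $\sum_\chi y^2=pm$.
Thus~\eqref{e:energy}, divided by $n^2$, yields
  $$ n-1\le\frac{m^2-n^2}p+\frac{(m-n)^2m}{11n^2}. $$
As $n\le m\le2.9n-3$ and $n<p/160$, the right-hand side is at most
  $$ \frac{7.41}{160}\,n+\frac{1.9\cdot2.9}{11}\,(1.9n-3)
                                         < 0.047n+0.952n-1.5 < n-1. $$
This contradiction proves the theorem. \qed

\section{Proof of Theorem~\ref{t:full}}\label{s:full}

We need one more standard tool, a case of the Pl\"unnecke--Ruzsa inequality
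(see~\cite{b:P12}): if a finite subset $A$ of an abelian group satisfies
$|2A|\le3|A|$, then $|2A-2A|\le3^4|A|$.

By Corollary~\ref{c:narrow}, we may again suppose that $A$ is not narrow, and
seek a contradiction. This time let $S$ be the smaller of the sets $A+A$ and
$A-A$ (either one in case of a tie), and define $n,m,x,y$ from $A$ and $S$ as
before. Then $n\le m\le3n-4$, and so $k:=n-1$ is positive. Put
$h(d):=|S_d|-|A_d|$. We estimate from both sides the sum
  $$ \sigma:=\sum_{d\in\Z_p}h(d)\big(h(d)+9|A_d|\big)
                               =\frac1p\sum_\chi(y^2-x^2)(y^2+8x^2). $$

For nonprincipal $\chi$, Lemma~\ref{l:key} with $B=\pm A$ gives $x+y\le m-n$,
whence
  $$ (y^2-x^2)(y^2+8x^2)=(x+y)^2y^2-2x(x+y)(y-2x)^2\le(m-n)^2y^2. $$
The term of the principal character is
  $$ (m^2-n^2)(m^2+8n^2)=(m-n)^2m^2+2n(m-n)(m+2n)^2. $$
Summing, and using $m-n<2k$, $m<3n$, and $n<p/320$, we obtain
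\begin{equation}\label{e:upper}
  \sigma\le(m-n)^2m+\frac{2n}p\,(m-n)(m+2n)^2<4k^2m+\frac5{16}\,kn^2.
\end{equation}

For the lower bound, note that $h$ has sum $m^2-n^2$ and vanishes outside the
set $E:=S-S=2A-2A$, which contains $A-A$ and has at most $81n$ elements. By
Lemma~\ref{l:KK} we have $h\ge k$ on $A-A$, and $|A-A|\ge m$ by the choice of
$S$. Therefore
  $$ \Big(\frac{15k}{16}\Big)^2m
       \le\sum_{d\in E}\Big(h(d)-\frac k{16}\Big)^2
       \le\sum_{d\in\Z_p}h(d)^2-\frac k8\,(m^2-n^2)+\frac{81}{256}\,k^2n. $$
Since also $\sum_d h(d)|A_d|\ge kn^2$, we conclude that
\begin{equation}\label{e:lower}
  \sigma\ge9kn^2+\frac k8\,(m^2-n^2)+\frac{225}{256}\,k^2m
                                                  -\frac{81}{256}\,k^2n.
\end{equation}

Comparing~\eqref{e:upper} with~\eqref{e:lower} and multiplying by $256/k$
gives
  $$ 32m^2+2192n^2<k(799m+81n)<799mn+81n^2. $$
Thus $K:=m/n<3$ satisfies $32K^2-799K+2111<0$. But this polynomial decreases
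for $K\le3$ and equals $2$ at $K=3$, a contradiction. \qed

\end{document}
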